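# Period Adding in Two-Dimensional Piecewise Linear Discontinuous Maps: A Necessary and Sufficient Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Switching systems that give rise to discontinuous maps often show periodic orbits arranged in a Farey tree. This period-adding structure is well understood in one dimension. For the two-dimensional discontinuous normal form it has been reported from bifurcation diagrams, but the parameter region in which it occurs has not been determined. We determine that region for dissipative maps with positive determinants. Every orbit of the Farey tree occurs, and no two periodic orbits ever coexist, if and only if three conditions hold: the discontinuity is negative, the eigenvalues on the two sides span intersecting subintervals of $(0,1)$, and the traces and determinants satisfy $(\tau_L+\delta_L)(\tau_R+\delta_R)\le1$. In this region we give every step of the devil's staircase explicitly. We also show that a single periodic orbit attracts the whole plane, except on a parameter set of box dimension zero. The normal form of the static VAR compensator lies outside the region, and we prove that it is multistable.

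## 1. Introduction

Sampling a switching system usually produces a piecewise smooth map. When a fixed point meets a border between the pieces, the local dynamics is modelled by a piecewise linear normal form [1,2]. Rakshit, Apratim, Jain and Banerjee [3] studied the two-dimensional normal form with a jump across the border, and sorted its bifurcations by the types of the two fixed points. When both fixed points are virtual attractors, they observed Farey sequences of periodic orbits for some parameters, and coexisting attractors or chaos for others. They did not locate the boundary between these behaviors.

In one dimension the theory goes back to Leonov and Keener; see [4] and the survey [5]. For one-dimensional piecewise affine contractions there are explicit series for the steps of the staircase, and the exceptional parameters and Cantor attractors are known to have dimension zero [6,7].

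The results in higher dimension are less complete. Existence conditions for orbits of periods one and two are given in [8]. Periodicity regions have been computed for particular planar models [9,10], and unimodal oscillations have been analyzed for relay systems [11]. Typical piecewise contractions are asymptotically periodic [12,13], but these theorems do not say how many orbits occur, or which.

The closest rigorous work is the theory of quasi-contractions of Gambaudo and Tresser [14], which restricts the itineraries of such maps to those of the Farey tree. Its adaptation to maps of $\mathbb R^n$ [5,15] needs a trapping set, contraction, and a condition on all iterates of the border. In [15] these hypotheses were checked semi-rigorously at selected parameter values of a planar model. To our knowledge, no necessary and sufficient condition has been given for the planar normal form.

In this paper we obtain such a condition over the whole parameter space considered in [3], and we describe the global dynamics when it holds. The determinants need not be small, and the two Jacobians need not be equal. We borrow the classical combinatorics of balanced words [16,17]. We also use a descent on pairs of matrices that follows an idea of Avila, Bochi and Yoccoz [18].

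Section 2 gives two motivating examples, and Section 3 sets up the normal form and its symbolic description. Section 4 states the classification, proves it region by region, and returns to the examples.

## 2. Two Examples: The Reactive Power Compensator and a Hidden Orbit

The static VAR compensator is an inductor–capacitor circuit controlled by thyristors. Its stroboscopic map is discontinuous because the instant at which a thyristor turns off can jump. In [3] it is modelled by the normal form (1) below, with both traces equal to $1.4677$ and both determinants equal to $0.655$. The bifurcation diagram given there shows coexisting attractors.

For contrast, [3] illustrates the Farey sequence with both traces equal to $1$, both determinants equal to $0.2$, and jump $l=-1$. All eigenvalues are then real and lie in $(0,1)$, so the one-dimensional theory suggests a unique attractor. At $\mu=1/2$ the first coordinate obeys
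$$x_{n+1}=x_n-\tfrac15x_{n-1}\pm\tfrac12,$$
with the plus sign when $x_n\le0$. Substitution shows that both
$$\left(-\tfrac5{22},\ \tfrac5{22}\right)\qquad\text{and}\qquad\left(-\tfrac{45}{82},\ -\tfrac5{82},\ \tfrac{45}{82},\ \tfrac5{82}\right)$$
are periodic solutions. Both are stable, and the second has the itinerary $LLRR$, which is not in the Farey tree. Contraction with positive eigenvalues is therefore not enough in the plane.

## 3. The Normal Form

Write $z=(x,y)^T$ and $e=(1,0)^T$. The map is
$$
G(z)=\begin{cases}G_L(z)=A_Lz+\mu e,&x\le0,\\ G_R(z)=A_Rz+(\mu+l)e,&x>0,\end{cases}
\qquad A_s=\begin{pmatrix}\tau_s&1\\-\delta_s&0\end{pmatrix}.\tag{1}
$$
We assume $0<\delta_L,\delta_R<1$ throughout, and $\mu$ is the bifurcation parameter. Put
$$\nu=-(\mu+l),\qquad \sigma_s=\tau_s+\delta_s,\qquad c_s=1-\tau_s+\delta_s .$$
When the eigenvalues of $A_s$ are real we write them as $\lambda_s^-\le\lambda_s^+$. For $c_s\ne0$, the fixed points $L^*$ of $G_L$ and $R^*$ of $G_R$ have first coordinates $\mu/c_L$ and $-\nu/c_R$.

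Multiplying $z,\mu,l$ by a positive constant preserves the dynamics. For a negative discontinuity we may therefore take $l=-1$, that is, $\mu+\nu=1$. The *reflection* $z\mapsto-z$ exchanges $L$ with $R$ and $\mu$ with $\nu$, apart from the convention on the border.

For a word $w=w_1\cdots w_n$ in the letters $L,R$, let $A_w=A_{w_n}\cdots A_{w_1}$. Let $P(w)$ be the upper left entry of $A_w$, with $P=1$ for the empty word. Where convenient we identify $L$ with $0$ and $R$ with $1$.

Start from the pair $(L,R)$ and repeatedly replace $(U,V)$ by $(U,UV)$ or $(UV,V)$. The pairs obtained are the *Farey pairs*, and their entries are the *Farey words* (or Christoffel words). For each reduced fraction $p/q\in[0,1]$ there is one Farey word $W_{p/q}$. It has length $q$ and contains $p$ letters $R$.

We say that the family (1) has **pure period adding** if:

- **(A1)** for every $\mu\in\mathbb R$, $G$ has at most one periodic orbit, fixed points included;
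- **(A2)** for every $p/q\in(0,1)$, there is a $\mu$ at which $G$ has a periodic orbit with itinerary $W_{p/q}^\infty$.

A set of two-sided sequences is *balanced* if, in any two blocks of equal length occurring in it, the numbers of letters $R$ differ by at most one. We use four classical facts [16; 17, Ch. 2].

- **(B1)** If a set is not balanced, then $LwL$ and $RwR$ both occur in it for some word $w$, possibly empty.
- **(B2)** A nonempty balanced set has a unique *slope* $\omega$ such that each block of length $n$ contains between $n\omega-1$ and $n\omega+1$ letters $R$.
- **(B3)** A periodic balanced sequence of slope $p/q$ is a shift of $W_{p/q}^\infty$.
- **(B4)** The balanced sequences of irrational slope $\omega$ form a minimal subshift with $n+1$ blocks of each length $n$. Exactly one left-infinite word can be continued in it by both letters. This word is $\cdots a_3a_2a_1$, where $a_k=\lfloor(k+1)\omega\rfloor-\lfloor k\omega\rfloor$.

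## 4. Classification of period-adding bifurcations

**Theorem 1.** *Let $0<\delta_L,\delta_R<1$ and $\tau_L,\tau_R,l\in\mathbb R$. The family (1) has pure period adding if and only if $l<0$ and the following two conditions hold.*

- **(C1)** *All four eigenvalues are real and lie in $(0,1)$, and $[\lambda_L^-,\lambda_L^+]\cap[\lambda_R^-,\lambda_R^+]\neq\emptyset$.*
- **(C2)** $(\tau_L+\delta_L)(\tau_R+\delta_R)\le1$.

To describe the bifurcation diagram in this region, define for $0<\omega<1$
$$
\mu^+(\omega)=\frac{\sum_{k\ge0}P(a_k\cdots a_1)\,a_{k+1}}{\sum_{k\ge0}P(a_k\cdots a_1)},\qquad a_k=\lfloor(k+1)\omega\rfloor-\lfloor k\omega\rfloor.\tag{2}
$$
Define $\mu^-(\omega)$ in the same way, with ceilings in place of floors.

If equality holds in (C2), one parameter value is exceptional, namely $\mu_*=\tau_L/(\tau_L+\tau_R\sigma_L)$. If (C2) is strict, all references to $\mu_*$ are to be ignored.

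**Theorem 2.** *Assume (C1), (C2) and $l=-1$. Every orbit converges to $L^*$ if $\mu\le0$, and to $R^*$ if $\mu\ge1$. There is a continuous nondecreasing function $\rho$ from $(0,1)$ onto $(0,1)$ with the following properties.*

1. *For $\mu\ne\mu_*$, every orbit visits $\{x>0\}$ with asymptotic frequency $\rho(\mu)$.*
2. *$\rho(\mu)=\omega$ if and only if $\mu^-(\omega)\le\mu\le\mu^+(\omega)$.*
3. *For $\omega=p/q$ we have $\mu^-<\mu^+$. If $\mu^-<\mu<\mu^+$ and $\mu\neq\mu_*$, a stable periodic orbit with itinerary $W_{p/q}^\infty$ attracts every point of the plane.*
4. *For irrational $\omega$ we have $\mu^-=\mu^+$. At this parameter all orbits have the same limit set, a Cantor set of box dimension zero.*
5. *The complement in $(0,1)$ of the open intervals $(\mu^-(p/q),\mu^+(p/q))$ has box dimension zero.*

Section 4.1 proves Theorem 2 and the sufficiency in Theorem 1. Sections 4.2 and 4.3 prove necessity.

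### 4.1 Regular Attractor to Regular Attractor $\left(0<\max_s\lambda_s^-\le\min_s\lambda_s^+,\ \ \max_s\lambda_s^+<1,\ \ \sigma_L\sigma_R\le1\right)$

In this subsection we assume (C1), (C2) and $l=-1$.

*An invariant cone and a contracting norm:* Choose $\lambda$ in both eigenvalue intervals, and choose $r$ with $\max_s\lambda_s^+<r<1$. In the coordinates $x$ and $h=y+\lambda x$, the matrix $A_s$ becomes
$$\begin{pmatrix}\tau_s-\lambda&1\\ \kappa_s&\lambda\end{pmatrix},\qquad \tau_s-\lambda>0,\qquad \kappa_s=(\lambda_s^+-\lambda)(\lambda-\lambda_s^-)\ge0 .$$
The cone $\mathcal K=\{x\ge0,\ h\ge0\}$ contains the closed first quadrant. Each $A_s$ maps $\mathcal K\setminus\{0\}$ into $\mathcal K\cap\{x>0\}$.

Since $r^2-\tau_sr+\delta_s>0$, we have $(r-\lambda)(\tau_s-\lambda)+\kappa_s\le r(r-\lambda)$. Both matrices therefore contract the norm $(r-\lambda)|x|+|h|$ by the factor $r$. Hence, for some constant $C$ and all words $w$,
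$$0<P(w)\le Cr^{|w|}.\tag{3}$$

*The case $\mu\le0$ or $\mu\ge1$:* Let $\mu\le0$. An orbit that passes from $R$ to $L$ lands in $-\mathcal K$, which $G_L$ maps into itself. Every itinerary is thus eventually constant. It cannot end in $R^\infty$, because $R^*$ has $x<0$. So every orbit converges to $L^*$.

For $\mu\ge1$ the same argument applies with $G_R$ and $\mathcal K\cap\{x>0\}$. In particular (A1) holds for these $\mu$. From now on $0<\mu<1$.

*Trajectories:* It is convenient to allow both labels on the border. A *trajectory* is a bounded sequence $(z_n)_{n\in\mathbb Z}$ with labels $s_n$, such that $z_{n+1}=G_{s_n}(z_n)$, with $x_n\le0$ when $s_n=L$ and $x_n\ge0$ when $s_n=R$. This notion is exactly symmetric under reflection.

By contraction, trajectories are uniformly bounded, and $z_n$ is determined by the labels before time $n$. In particular
$$x_n=\sum_{k\ge0}P(s_{n-k}\cdots s_{n-1})\,(\mu-s_{n-k-1}).\tag{4}$$
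A *run* is a maximal block of equal labels. Runs have bounded length, because $L^*$ has $x>0$ and $R^*$ has $x<0$.

Put $P_j=P(L^j)$, $Q_j=P(RL^j)$ and $S_j=P_0+\dots+P_{j-1}$, with $P_{-1}=S_0=0$. Then
$$P_{j+1}=\tau_LP_j-\delta_LP_{j-1},\qquad Q_j=\tau_RP_j-\delta_RP_{j-1}.$$
If $s_0=R$ and $s_1=\dots=s_j=L$, where $j\ge0$, then
$$x_{j+1}=\mu S_j-\nu P_j+P_jy_0+Q_jx_0.\tag{5}$$

**Lemma 1.** *$P_j<\sigma_L$ for all $j\ge1$.*

*Proof.* Write $a=\lambda_L^+$ and $b=\lambda_L^-$, so that $\sigma_L=a+b+ab$. By (C1) and (C2), $b\le\lambda_R^+<\sigma_R\le1/\sigma_L$. Since $b\sigma_L-1=(1+b)(b+ab-1)$, this gives $b+ab<1$. Therefore
$$a+b\sigma_L=a+ab+b(b+ab)<\sigma_L.$$
Now $P_1=\tau_L<\sigma_L$ and $P_{j+1}=a^{j+1}+bP_j$, so the claim follows by induction. ∎

**Lemma 2.** *Suppose that $LL$ and $RR$ both occur in a family of trajectories. Then $\sigma_L\sigma_R=1$ and $\mu=\mu_*$. Moreover, every $R$-run of length at least two has its second point on the border.*

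*Proof.* Let $M_+$ and $M_-$ be the suprema of $x_n$ and $-x_n$ over the family. Put
$$\alpha=\nu+\delta_RM_+,\qquad \beta=\mu+\delta_LM_-.$$
In (5) we have $y_0\ge-\delta_RM_+$ and $Q_jx_0\ge0$. Hence
$$-x_{j+1}\le P_j\alpha-\mu S_j.\tag{6}$$
Because $LL$ occurs, the case $j=1$ gives $\mu\le\tau_L\alpha$. By Lemma 1, (6) also gives $M_-\le\max(\alpha,\ \sigma_L\alpha-\mu)$. Thus
$$\beta\le\max\big(\mu+\delta_L\alpha,\ (1-\delta_L)\mu+\delta_L\sigma_L\alpha\big)\le\sigma_L\alpha .$$
The second entry of the maximum is strictly less than $\sigma_L\alpha$. So $\beta=\sigma_L\alpha$ is possible only if $\mu=\tau_L\alpha$.

By reflection, the second point of an $R$-run satisfies $0\le x\le\tau_R\beta-\nu$. Also $\alpha\le\sigma_R\beta$, with equality only if $\nu=\tau_R\beta$.

Since $\alpha>0$, condition (C2) forces $\sigma_L\sigma_R=1$ and equality in both bounds. Then $\nu=\tau_R\beta$ and $\mu/\nu=\tau_L/(\tau_R\sigma_L)$, which gives the assertions. ∎

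The next lemma is the main step. It shows that once the shortest failure of balance is excluded, so are all the longer ones.

**Lemma 3.** *A family of trajectories in which $LL$ and $RR$ do not both occur is balanced.*

*Proof.* By reflection we may suppose that $RR$ does not occur. Let $k\ge1$ and $K$ be the least and greatest lengths of $L$-runs in the family. In this proof $\tau,\delta,\sigma$ stand for $\tau_L,\delta_L,\sigma_L$. Define
$$\theta_j=\frac{\delta P_{j-1}}{P_j},\qquad m_j=\frac{Q_j}{P_j},\qquad T_j=\frac{S_j}{P_j},\qquad X_1=1,\quad X_{j+1}=1+\theta_jX_j .$$
We have $\theta_0=0$, $\tau-\theta_j=P_{j+1}/P_j>0$ and $\theta_{j+1}=\delta/(\tau-\theta_j)$. So $\theta_j$ increases with $j$, and hence so does $X_j$.

The identity $P(L^iRL^j)=P_iP_j(m_j-\theta_i)$ and (3) show that
$$\theta_i<m_j\le\tau_R\qquad(i,j\ge0).\tag{7}$$
The numbers $N_j=S_{j+1}P_j-S_jP_{j+1}$ satisfy $N_0=1$ and $N_j=P_j+\delta N_{j-1}$, because $S_{j+1}=\tau S_j-\delta S_{j-1}+1$. Hence $N_j=P_jX_{j+1}$, which gives
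$$T_j-T_{j-1}=X_j/P_j\qquad(j\ge1).\tag{8}$$

*Step 1: bounds at the points labelled $R$.* Let $\zeta_0,\dots,\zeta_{i-1}$ be an $L$-run, and let $\zeta_i=(x_0,y_0)$ be the next point. Let $U_n$ be the value of $y+\theta_nx$ at $\zeta_n$. Then $U_0\le0$ and $U_n=\theta_n(U_{n-1}+\mu)$. By induction, $U_{n-1}+\mu\le\mu X_n$ for $1\le n\le i$. It follows that $U_i\le\theta_i\mu X_i$ and
$$x_0=(\tau-\theta_{i-1})\,x(\zeta_{i-1})+U_{i-1}+\mu\le\mu X_i\le\mu X_K.$$
By (7), $y_0+m_jx_0=U_i+(m_j-\theta_i)x_0\le m_j\mu X_i$.

For a lower bound, note that $x_0,y_0\ge0$ and
$$y_0+m_jx_0\ge y_0+\theta_1x_0=\theta_1(y_{-1}+\mu).$$
Here $\theta_1=\delta/\tau<1$. Also $y_{-1}\ge-\delta_R\mu X_K$, since every point labelled $R$ has $x\le\mu X_K$. So every point labelled $R$ satisfies
$$\mu\max\big(0,\ \delta/\tau-\delta_RX_K\big)\le y_0+m_jx_0\le\mu\tau_RX_K.\tag{9}$$
We apply these bounds to (5), written as
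$$x_{j+1}=P_j\,(\mu T_j-\nu+y_0+m_jx_0).\tag{10}$$

*Step 2: $K\le k+1$.* Suppose $K\ge k+2$, and put $j=K-1\ge2$. The point after a run of length $k$ has $x\ge0$, so $\nu\le\mu(T_k+\tau_RX_K)$. The last point of a run of length $K$ has $x\le0$, so $\nu\ge\mu(T_j+\delta/\tau-\delta_RX_K)$. Since $k\le j-1$, (8) and (C2) give
$$\frac{X_j}{P_j}+\frac\delta\tau\le\sigma_RX_{j+1}\le\frac{X_{j+1}}\sigma .$$
Multiply by $\sigma P_j$ and use $P_jX_{j+1}=P_j+\delta P_{j-1}X_j$. The result is
$$(\sigma-\delta P_{j-1})X_j\le\frac{(\tau-\sigma\delta)P_j}{\tau}.$$
By Lemma 1 and $X_j\ge X_2=\sigma/\tau$, the left side exceeds $\sigma^2(1-\delta)/\tau$. By Lemma 1 and $\tau<\sigma$, the right side is smaller than this number. This is a contradiction.

*Step 3: longer runs exit farther to the right.* Suppose $K=k+1$. Let $\xi$ be the value of $x$ just after any run of length $k$, and let $\xi'$ be the value just after any run of length $k+1$. Put $t=\nu-\mu T_k$.

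The last point of the longer run has $x\le0$, so $t\ge0$ by (9) and (10). Since $\xi\ge0$, the same formulas give $t\le\mu\tau_RX_K$. Using (8)–(10), Lemma 1 and $\sigma\tau_R<1$, we obtain
$$\xi\le P_k(\mu\tau_RX_K-t)\le\sigma(\mu\tau_RX_K-t)<\mu X_K-\sigma t\le\mu X_K-P_{k+1}t\le\xi' .$$

*Step 4: balance.* Suppose the family is not balanced. By (B1), after shifting time, there are trajectories $z$ and $z'$ with labels $RwR$ and $LwL$ at times $0,\dots,n+1$, where $n=|w|$.

The word $w$ is nonempty because $RR$ does not occur. It is not a power of $L$, by Step 2. So it begins with $L^jR$ for some $j\ge1$. The run of $z$ that ends at time $j$ has length $j$, and the run of $z'$ that ends at that time is longer. Steps 2 and 3 give $j=k$ and $x'_{k+1}>x_{k+1}$.

Let $i\in[1,k+1]$ be the first time at which $x_i'>x_i$. If $i=1$, then $y_1'-y_1=-\delta_Lx_0'+\delta_Rx_0\ge0$. If $i>1$, then $y_i'-y_i=-\delta_L(x'_{i-1}-x_{i-1})\ge0$. In both cases $z_i'-z_i\in\mathcal K\setminus\{0\}$.

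The labels of the two trajectories agree at times $i,\dots,n$. The cone property therefore gives $x'_{n+1}>x_{n+1}$. But the final labels require $x'_{n+1}\le0\le x_{n+1}$, a contradiction. ∎

*Uniqueness of the periodic orbit:* Consider the family of all periodic orbits of $G$. None of its points labelled $R$ lies on the border. By Lemmas 2 and 3 the family is balanced, even when $\mu=\mu_*$. By (B2) and (B3) its members have the same itinerary up to a shift, so they coincide. This proves (A1).

*The rotation number:* Let $\Sigma_\mu$ be the set of label sequences of trajectories, and let $\Lambda_\mu$ be the set of their points. By (3) and (4), the set of pairs $(\mu,s)$ with $s\in\Sigma_\mu$ is closed.

Every forward orbit is bounded. Along any sequence of times tending to infinity, its shifts therefore have a subsequence converging to a trajectory. It follows that $\Sigma_\mu\ne\emptyset$ and that the orbit approaches $\Lambda_\mu$. It also follows that, for each $n$, all sufficiently late $n$-blocks of its itinerary occur in $\Sigma_\mu$.

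For $\mu\ne\mu_*$, Lemmas 2 and 3 show that $\Sigma_\mu$ is balanced. Let $\rho(\mu)$ be its slope. Part 1 of Theorem 2 follows from (B2). Continuity of $\rho$ at such $\mu$ follows from (B2) and closedness.

At $\mu_*$ we have $\mu/\nu=\tau_L/(\tau_R\sigma_L)>\tau_L$ and $\nu/\mu=\tau_R\sigma_L/\tau_L>\tau_R$. By the direct calculation (11) below, an $LR$ orbit exists for all $\mu$ near $\mu_*$. Setting $\rho(\mu_*)=1/2$ therefore makes $\rho$ constant near $\mu_*$.

Since runs are bounded, $0<\rho<1$. We claim that $\rho(\mu)\to0$ as $\mu\to0$. If not, then by (B2) the $L$-runs have uniformly bounded length along some sequence $\mu\to0$. The first point $z_1$ of an $L$-run of length $j$ has $x_1,y_1\le0$ and
$$P_jx_1+P_{j-1}y_1+\mu S_j=x_{j+1}\ge0.$$
So $z_1=O(\mu)$, and then all points labelled $L$ are $O(\mu)$. Consequently $x_0=-y_1/\delta_R=O(\mu)$ and $y_0\le O(\mu)$. This gives $1-\mu=\tau_Rx_0+y_0-x_1\le O(\mu)$, which is impossible. By reflection, $\rho(\mu)\to1$ as $\mu\to1$. Thus $\rho$ maps $(0,1)$ onto $(0,1)$.

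*Irrational rotation numbers:* Let $\rho(\mu)=\omega$ be irrational. By minimality, $\Sigma_\mu$ is the whole subshift of (B4). The past $\cdots a_2a_1$ is followed by both labels, so it produces $x_0=0$. Solving (4) gives $\mu=\mu^+(\omega)=\mu^-(\omega)$.

Thus the continuous function $\rho$ has limits $0$ and $1$ at the two ends, and takes each irrational value exactly once. It is therefore nondecreasing. The endpoints of $\rho^{-1}(p/q)$ are the one-sided limits of (2) along irrational $\omega\to p/q$. By (3), these limits are $\mu^\pm(p/q)$. This proves part 2.

For irrational $\omega$, minimality also shows that the limit set of every orbit is all of $\Lambda_\mu$. By (B4) and contraction, this compact set is covered by $n+1$ sets of diameter $O(r^n)$. So it has box dimension zero and is totally disconnected.

If a trajectory has $x_n=0$, it can be continued with either label. Its past is then the word in (B4). That word is not periodic, so this happens for at most one $n$. The trajectory is therefore eventually an orbit of $G$ with irrational frequency, and its later points are pairwise distinct. By minimality they accumulate at $z_0$. Hence $\Lambda_\mu$ has no isolated point, which proves part 4.

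*Rational rotation numbers:* Let $\rho(\mu)=p/q$ and $\mu\neq\mu_*$. By (B2) and balance, the numbers of letters $R$ in the $q$-blocks of $\Sigma_\mu$ lie either all in $\{p,p+1\}$ or all in $\{p-1,p\}$.

Cut a sequence $s\in\Sigma_\mu$ into consecutive $q$-blocks, in any of the $q$ possible ways. By (B2), at most one of these blocks has a count different from $p$. Hence $s_{n+q}=s_n$ for all but finitely many $n$. By closedness and (B3), $W_{p/q}^\infty\in\Sigma_\mu$, and $s$ agrees with a shift of this sequence in the remote past.

For $\mu$ slightly above $\mu^+(p/q)$, some $q$-block has at least $p+1$ letters $R$. By closedness the same is true at $\mu^+(p/q)$. Likewise, at $\mu^-(p/q)$ some $q$-block has at most $p-1$ letters $R$. Neither endpoint is $\mu_*$, so balance forces $\mu^-<\mu^+$.

For fixed labels, each $x_n$ in (4) is strictly increasing in $\mu$. The periodic trajectory has the correct signs at both $\mu^-$ and $\mu^+$, so it avoids the border for $\mu^-<\mu<\mu^+$. It is then a stable periodic orbit of $G$, which proves (A2).

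If moreover $\mu\ne\mu_*$, every trajectory coincides with this orbit in the remote past. Since the orbit avoids the border, they coincide at all times. So $\Lambda_\mu$ is this orbit, which proves part 3.

*The exceptional parameters:* The set in part 5 consists of the numbers $\mu^\pm(\omega)$. The word $a_1\cdots a_n$ changes only at fractions $\omega$ with denominator at most $n+1$, so it takes $O(n^2)$ values. The denominator in (2) is at least $1$, so by (3) this word determines $\mu^\pm(\omega)$ to within $O(r^n)$. The set is thus covered by $O(n^2)$ intervals of length $O(r^n)$, and has box dimension zero. This completes the proof of Theorem 2. ∎

### 4.2 Attractor to Attractor with Coexisting Orbits $\left(|\tau_L|<1+\delta_L,\ \ |\tau_R|<1+\delta_R\right)$

**Proposition 1.** *Let $|\tau_s|<1+\delta_s$ for $s=L,R$, and let $l=-1$. In each of the following cases there is a $\mu$ at which $G$ has two periodic orbits, neither of which meets the border.*

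- *(a) One of the traces is negative.*
- *(b) Both traces are nonnegative and one of the matrices has nonreal eigenvalues.*
- *(c) Both traces are nonnegative and $\sigma_L\sigma_R>1$.*

*Proof.* An $LR$ orbit with first coordinates $-u,v$ satisfies
$$\mu=(1+\delta_R)v+\tau_Lu,\qquad \nu=(1+\delta_L)u+\tau_Rv .$$
With $\Delta=(1+\delta_L)(1+\delta_R)-\tau_L\tau_R>0$, the solution is
$$v=\frac{(1+\delta_L)\mu-\tau_L\nu}{\Delta},\qquad u=\frac{(1+\delta_R)\nu-\tau_R\mu}{\Delta}.\tag{11}$$
Thus $u,v>0$ exactly when $\mu_1<\mu<\mu_2$, where
$$\mu_1=\frac{\tau_L}{1+\sigma_L}<\frac12<\mu_2=1-\frac{\tau_R}{1+\sigma_R}.$$
By reflection, we may assume in (a) and (b) that the side concerned is $L$.

*The case of a negative trace:* Here $\mu_1<0$. For $\mu_1<\mu<0$ the $LR$ orbit coexists with $L^*$.

*The case of a spiral attractor:* We have $P_j=\delta_L^{j/2}\sin((j+1)\phi)/\sin\phi$ for some $\phi\in(0,\pi/2]$. Let $n$ be the least index with $P_n<0$. For small $\mu<0$ put
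$$x_0=\frac{\mu S_n-P_n}{1+\delta_RP_{n-1}}>0,\qquad z_1=(-1,\,-\delta_Rx_0)^T.$$
Iterating $G_L$ gives $x_{j+1}=-P_j-\delta_RP_{j-1}x_0+\mu S_j$. So $x_1,\dots,x_n<0$ and $x_{n+1}=x_0$.

The orbit closes under $G_R$ if we choose $\nu=1+\tau_Rx_0-\delta_Lx_n$. This number exceeds $1$, so $\mu+\nu>0$ and we can rescale to $\mu+\nu=1$. We obtain an $L^nR$ orbit at a negative value of $\mu$, where $L^*$ also exists.

*The case $\sigma_L\sigma_R>1$:* An $LLRR$ orbit with first coordinates $-u_1,-u_2,v_1,v_2$ is described by the linear equations
$$
\begin{aligned}
\mu&=\tau_Lu_1+\delta_Rv_2-u_2=v_1+\tau_Lu_2-\delta_Lu_1,\\
\nu&=\tau_Rv_1+\delta_Lu_2-v_2=u_1+\tau_Rv_2-\delta_Rv_1 .
\end{aligned}\tag{12}
$$
One solution is
$$u_1=(1-\delta_R)(1+\sigma_R),\quad u_2=0,\quad v_2=\sigma_L\sigma_R-1,\quad v_1=\sigma_Lu_1+\delta_Rv_2 ,$$
with $\mu$ and $\nu$ defined by (12). It has $\mu+\nu=(1-\delta_L)u_1+(1-\delta_R)v_1+\tau_Rv_2>0$, and we rescale it so that $\mu+\nu=1$.

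For this solution, (12) gives $\mu>\tau_Lu_1$ and $2(\mu-\nu)=c_R(v_1+v_2)-c_Lu_1$. Since $c_L,c_R>0$,
$$(1+\delta_L)\mu-\tau_L\nu=c_L\mu+\tau_L(\mu-\nu)\ge c_L\big(\mu-\tfrac12\tau_Lu_1\big)>0 .$$
So this solution has $\mu>\mu_1$. By reflection there is a second solution with $v_2=0$, the other three entries positive, $\mu+\nu=1$ and $\mu<\mu_2$.

Every proper convex combination of the two solutions has all four entries positive. Some such combination has $\mu\in(\mu_1,\mu_2)$. At that parameter the $LLRR$ and $LR$ orbits coexist. ∎

### 4.3 Arbitrary Fixed Points and Either Sign of the Discontinuity $\left(\tau_L,\tau_R,l\in\mathbb R\right)$

We now assume (A1) and (A2), and derive the conditions of Theorem 1.

*Every Farey word has positive eigenvalues:* Let $W$ be a Farey word, possibly $L$ or $R$, and suppose that the eigenvalues of $A_W$ are not real and positive. Since $\det A_W>0$, they are both negative or nonreal. In either case some power $M=A_W^m$ has nonpositive trace. By the Cayley–Hamilton theorem there are $t_0,t_1,t_2\ge0$ with sum $1$ such that
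$$t_0I+t_1M+t_2M^2=0.$$

There is a longer Farey word of the form $W^{3m}V$ or $UW^{3m}$. By (A2) it is the itinerary of a periodic orbit at some $\mu$. Let $\zeta_0,\zeta_1,\zeta_2$ be the points of this orbit at which the three consecutive blocks $W^m$ begin.

The points whose itinerary begins with $W^m$ form an intersection of half-planes, hence a convex set. On this set $G^{m|W|}$ is an affine map $H$ with linear part $M$. The point $\zeta=\sum t_i\zeta_i$ lies in the set, and
$$H(\zeta)-\zeta=\sum_i t_iM^i\big(H(\zeta_0)-\zeta_0\big)=0 .$$
So there is a second periodic orbit, with itinerary $W^\infty$. This contradicts (A1).

*The discontinuity is negative and both fixed points are attractors:* We now know that $\tau_L,\tau_R>0$. At a parameter where the $LR$ orbit exists, the equations preceding (11) give $\mu>0$ and $\nu>0$. Hence $l<0$.

If some $c_s$ were negative, the fixed point of $G_s$ would lie in its own half-plane at this parameter. If some $c_s$ were zero, there would be a half-line of fixed points at $\mu=0$ or at $\nu=0$. Both possibilities contradict (A1). So $c_s=(1-\lambda_s^+)(1-\lambda_s^-)>0$. Since $\lambda_s^-\le\sqrt{\delta_s}<1$, all eigenvalues lie in $(0,1)$. Proposition 1(c) now gives (C2).

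*The eigenvalue intervals meet:* We use a trace version of the descent in [18, §3]. For a Farey word $W$ write
$$t(W)=\frac{\operatorname{tr}A_W}{\sqrt{\det A_W}}=2\cosh\varphi(W),\qquad\varphi(W)\ge0.$$
This is possible because the eigenvalues are positive. For a Farey pair put
$$\eta(U,V)=2\cosh\big(\varphi(U)-\varphi(V)\big)-t(UV).$$
From $\operatorname{tr}A_{LR}=\tau_L\tau_R-\delta_L-\delta_R$ we find
$$\sqrt{\delta_L\delta_R}\;\eta(L,R)=-(\lambda_L^+-\lambda_R^-)(\lambda_R^+-\lambda_L^-).$$
If the intervals are disjoint, then $\eta_0=\eta(L,R)>0$.

Let $(U,V)$ be a Farey pair with $\eta(U,V)\ge\eta_0$. Put $\alpha=\varphi(U)$, $\beta=\varphi(V)$ and $\gamma=\varphi(UV)$, and suppose first that $\alpha\ge\beta$. Then $\gamma<\alpha-\beta$. The trace identity $t(UVV)=t(UV)t(V)-t(U)$ and the convexity of $\cosh$ give
$$\eta(UV,V)=2\cosh\alpha-2\cosh(\beta+\gamma)\ge2\cosh(\alpha-\beta)-2\cosh\gamma\ge\eta_0 .$$
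It follows that
$$\max\big(t(UV),t(V)\big)\le2\cosh(\beta+\gamma)\le t(U)-\eta_0.$$
If $\alpha<\beta$, the same argument applies to the pair $(U,UV)$.

Iterating, we obtain an infinite sequence of Farey pairs in which the larger value of $t$ falls by at least $\eta_0$ at each step. This contradicts $t\ge2$. So (C1) holds, and Theorem 1 is proved. ∎

### 4.4 Equal Jacobians $\left(\tau_L=\tau_R=\tau,\ \ \delta_L=\delta_R=\delta,\ \ |\tau|<1+\delta\right)$

Here every $A_w$ is a power of one stable matrix. A periodic orbit that avoids the border is therefore asymptotically stable, and it persists under small changes of all the parameters. Theorem 1 and Proposition 1 give a complete alternative.

**Corollary.** *Let $l<0$. If $2\sqrt\delta\le\tau\le1-\delta$, the family has pure period adding, as described in Theorem 2. For every other $\tau$ with $|\tau|<1+\delta$, two stable periodic orbits coexist on an open interval of $\mu$. The second alternative always holds if $\delta>3-2\sqrt2$.*

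This settles both examples of Section 2. For $\tau=1$ and $\delta=0.2$, condition (C1) holds but $\tau+\delta>1$. The hidden orbit is the one constructed in Proposition 1(c).

For the compensator values, $\tau/(2\sqrt\delta)\approx0.907$ lies between $\cos(\pi/7)$ and $\cos(\pi/8)$. Proposition 1(b) applies with $n=7$. So on an interval of negative $\mu$, the stable fixed point of this normal form coexists with a stable period-8 orbit of type $L^7R$.

## 5. Conclusion

We have found exactly where the dissipative two-dimensional discontinuous normal form with positive determinants has the full Farey tree of periodic orbits without coexistence. The main features are these:

1. The region is given by $l<0$, a condition on the eigenvalues, and the inequality $(\tau_L+\delta_L)(\tau_R+\delta_R)\le1$.
2. Inside it, the rotation number follows a complete devil's staircase whose steps are given by (2), and the attraction is global in the sense of Theorem 2.
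3. When the inequality is violated with (C1) in force, an $LLRR$ orbit coexists with the period-2 orbit, although both branches contract a common norm.
4. For negative discontinuity and two attracting fixed points, a spiral or flip attractor on either side always produces coexisting periodic orbits.

The description outside the region is not complete. For two regular attractors with disjoint eigenvalue intervals and $\sigma_L\sigma_R\le1$, we have shown that (A1) or (A2) fails, but not which one. Condition (A1) also counts unstable orbits, so Theorem 1 does not exclude the partial period-adding sequences observed in [3] in the presence of a saddle. The chaotic regimes and the effect of nonlinear terms have not been treated.
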